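\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Cusp}{\mathsf{Cusp}}

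\begin{document}

\title[Hall algebras with a character]{Hall algebras with a character:\\ endoscopy and cuspidal functions for quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hall algebras, quantum Borcherds algebras, cuspidal functions, Kac polynomials, Deligne--Simpson problem}

\begin{abstract}
We attach a Hall algebra to an arbitrary quiver $Q$ and a tuple $\chi$ of characters of $\FF_q^*$, one for each vertex. We prove that it is the positive part of a quantum Borcherds algebra, whose roots are the roots of $Q$ killed by $\chi$, and we determine the number of its generators in every degree. These numbers are governed by polynomials with non-negative coefficients. The degrees which occur are those of the Crawley-Boevey--Shaw criterion for the Deligne--Simpson problem, together with the multiples of the isotropic ones. For Dynkin quivers we obtain the quantum groups of all pseudo-Levi subalgebras. For star-shaped quivers we obtain a presentation of an algebra of invariant tensors of the groups $\GL_n(\FF_q)$.
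\end{abstract}

\maketitle

\section{Introduction}

\noindent
This article is devoted to functions on the representation spaces of a quiver $Q$ over $\FF_q$ which transform under base change by a character:
$$
f(g\cdot x)=\prod_{i}\chi_i(\det g_i)\,f(x).
$$
If all the characters $\chi_i$ are trivial, these functions form the Hall algebra of $Q$. By the theorems of Ringel \cite{Ringel} and Green \cite{Green}, its composition subalgebra is the positive part of a quantum Kac--Moody algebra. Sevenhant and Van den Bergh \cite{SV} showed that the whole Hall algebra is the positive part of a quantum Borcherds algebra, generated by the cuspidal functions. Bozec and Schiffmann \cite{BozecSchiffmann} counted these functions by polynomials in $q$, and their positivity conjecture was proven by Davison, Hennecart and Schlegel Mejia \cite{DHS}.

The terminology comes from automorphic forms. Kapranov \cite{Kapranov} identified the Hall algebra of a curve with an algebra of unramified automorphic forms. Burban and Schiffmann \cite{BS} showed that for the Kronecker quiver and $\PP^1$ the two theories give two descriptions of one algebra $U_v(\widehat{\mathfrak{sl}}_2)$. From this point of view, Ringel's algebra is the unramified part of a larger theory, and $\chi$ plays the role of tame ramification. One then wants to know which quantum group replaces that of $Q$, and for which ramification cusp forms exist. The Langlands correspondence suggests that they should exist when irreducible local systems do.

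We answer both questions for every quiver, every $q$ and every $\chi$. The $\chi$--equivariant functions form a self-dual twisted bialgebra $H^\chi$ (Theorem \ref{T:Green}). It is the positive part of a quantum Borcherds algebra, and its simple roots can be read off from the Kac polynomials of those $d$ for which $\prod\chi_i^{d_i}=1$ (Theorem \ref{T:Structure}). Our main result, Theorem \ref{T:Main}, says that cuspidal functions of dimension $d$ exist precisely when $d$ lies in the set $\Sigma_\chi$ of Crawley-Boevey and Shaw \cite{CBS}, or is a multiple of an isotropic element of this set. For non-isotropic $d\in\Sigma_\chi$, their number is a monic polynomial in $q$ of degree $1-\langle d,d\rangle$ with non-negative integer coefficients.

The representations supporting $H^\chi$ are in general not closed under extensions. This is why root subsystems of full rank can appear: a quiver of type $E_8$ produces quantum groups of types $D_8$ and $A_8$. For star-shaped quivers, the existence of cuspidal invariants in tensor products of representations of $\GL_n(\FF_q)$ turns out to be governed by the Deligne--Simpson problem (Corollary \ref{C:DS}).

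The case of trivial $\chi$, that is the theorem of \cite{DHS}, is an input of our proof. Generic characters were used to detect indecomposable representations by Crawley-Boevey and Van den Bergh \cite{CBV} and by Hausel, Letellier and Rodriguez-Villegas \cite{HLR}. A dimension formula of the kind given in Proposition \ref{P:Basis} was found by Scognamiglio \cite{Scognamiglio} in his work on tensor product multiplicities. Our results are analogous to the endoscopy for Hecke categories of Lusztig and Yun \cite{LY}.

\vspace{1mm}
\noindent
\emph{Notation}. We put $k=\FF_q$ and $v=q^{-1/2}$. The quiver $Q$ is finite, with vertex set $I$; loops and oriented cycles are allowed. The standard basis of $\ZZ^I$ is $(\alpha_i)$. For $a,b\in\ZZ^I$ we write
$$
a\cdot b=\sum_i a_ib_i,\quad r(a,b)=\sum_{i\to j}a_ib_j,\quad
\langle a,b\rangle=a\cdot b-r(a,b),\quad (a,b)=\langle a,b\rangle+\langle b,a\rangle,
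$$
and $p(a)=1-\langle a,a\rangle$, so that
\begin{equation}\label{E:p}
p(a+b)=p(a)+p(b)-1-(a,b).
\end{equation}
The Weyl group $W$ is generated by the reflections $s_i$ at the vertices without loops. The fundamental region $F$ consists of the non-zero $d\in\NN^I$ with connected support such that $(d,\alpha_i)\le0$ for all $i$. We denote by $R^+$ the set of positive roots; the imaginary ones form the set $WF$. A vector $d$ is isotropic if $(d,d)=0$. The minimal imaginary root of an extended Dynkin diagram is denoted by $\delta$. One vertex with one loop counts as such a diagram.

\section{Hall algebra of a quiver with a character}

For $d\in\NN^I$ consider
$$
V_d=\bigoplus_{i}k^{d_i},\qquad E_d=\bigoplus_{i\to j}\Hom(k^{d_i},k^{d_j}),\qquad G_d=\prod_i\GL_{d_i}(k).
$$
Fix characters $\chi_i:k^*\to\CC^*$, $i\in I$, and put $\chi(g)=\prod_i\chi_i(\det g_i)$ for $g\in G_d$. Let
$$
L=L_\chi=\Bigl\{d\in\ZZ^I\;\Big|\;\prod_i\chi_i^{d_i}=1\Bigr\},\qquad R_\chi^+=R^+\cap L .
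$$

\begin{definition}
Let $H_d^\chi$ be the space of functions $f:E_d\to\CC$ such that $f(gx)=\chi(g)f(x)$ for all $g\in G_d$. We equip it with the Hermitian product
$$
(f|f')=|G_d|^{-1}\sum_{x\in E_d}f(x)\overline{f'(x)},
$$
and we denote by $H^\chi$ the orthogonal direct sum of all $H^\chi_d$.
\end{definition}

Scalars act trivially on $E_d$, hence $H^\chi_d=0$ for $d\notin L$.

Let $d=a+b$ and identify $V_d$ with $V_a\oplus V_b$. Let $P\subset G_d$ and $E_P\subset E_d$ consist of the elements preserving $V_b$. An element $x\in E_P$ has diagonal blocks $(x',x'')\in E_a\times E_b$. For $\varphi\in H_d^\chi$ we define $\res_{a,b}\varphi\in H_a^\chi\otimes H_b^\chi$ by averaging $\varphi$ over the fibres of $E_P\to E_a\times E_b$, each of which has $q^{r(a,b)}$ elements.

Next, let $f\in H_a^\chi$, $g\in H_b^\chi$ and $x\in E_d$. For a graded subspace $U\subset V_d$ of dimension $b$, choose $h\in G_d$ with $hU=V_b$ and put
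$$
\Phi(x,U)=\chi(h)^{-1}f\bigl((hx)'\bigr)\,g\bigl((hx)''\bigr)
$$
if $U$ is $x$--stable, and $\Phi(x,U)=0$ otherwise. This does not depend on $h$, and $\Phi(ux,uU)=\chi(u)\Phi(x,U)$ for all $u\in G_d$. Hence the function $(f*g)(x)=\sum_U\Phi(x,U)$ belongs to $H_d^\chi$. Unfolding the sum over $U$, we get
\begin{equation}\label{E:adj}
(f*g\,|\,\varphi)=\frac1{|P|}\sum_{x\in E_P}f(x')g(x'')\overline{\varphi(x)}
=q^{-\langle a,b\rangle}\,(f\otimes g\,|\,\res_{a,b}\varphi).
\end{equation}

We also need a sign. Put $\varepsilon(a,b)=\prod_i\chi_i(-1)^{a_ib_i}$. This form is symmetric and bimultiplicative, and $\varepsilon(a,a)=1$ for $a\in L$. Therefore there is a bimultiplicative form $\eta:L\times L\to\{\pm1\}$ such that $\eta(a,b)\eta(b,a)=\varepsilon(a,b)$. Indeed, on an ordered basis of $L$ one can take $\eta=\varepsilon$ above the diagonal and $\eta=1$ elsewhere.

\begin{definition}
The \emph{Hall algebra of $Q$ with character $\chi$} is the space $H^\chi$ with the operations
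$$
f\circ g=\eta(a,b)\,v^{-\langle a,b\rangle}f*g,\qquad
\Delta(\varphi)=\sum_{a+b=d}\eta(a,b)\,v^{\langle a,b\rangle}\res_{a,b}\varphi ,
$$
where $a,b\in L\cap\NN^I$.
\end{definition}

For trivial $\chi$ this is Ringel's twisted Hall algebra. If $A$ is an $\NN^I$--graded algebra, we give $A\otimes A$ the product
$$
(f_1\otimes f_2)(g_1\otimes g_2)=v^{-(\deg f_2,\,\deg g_1)}f_1g_1\otimes f_2g_2 .
$$
The following result extends Green's theorem \cite{Green}. The proof is a Mackey type computation, as in \cite[Section 9.2]{Lusztig}.

\begin{theorem}\label{T:Green}
The product $\circ$ is associative and adjoint to $\Delta$. The map $\Delta:H^\chi\to H^\chi\otimes H^\chi$ is an algebra homomorphism.
\end{theorem}

\begin{proof}
Adjointness follows from \eqref{E:adj}. Both ways of applying $\res$ twice give the average over block triangular matrices with three given diagonal blocks. Since the twisting factors are bimultiplicative, $\Delta$ is coassociative. Hence $\circ$ is associative.

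Let $f\in H_a^\chi$, $g\in H_b^\chi$ and $a+b=c+e$. We claim that
\begin{equation}\label{E:Mackey}
\res_{c,e}(f*g)=\sum\varepsilon(a_2,b_1)\,q^{\langle b_1,a_2\rangle}\,(\res_{a_1,a_2}f)*(\res_{b_1,b_2}g).
\end{equation}
Here we sum over the decompositions $a=a_1+a_2$, $b=b_1+b_2$ with $a_1+b_1=c$, and $*$ is applied in each tensor factor.

The value of the left-hand side at $(y,z)\in E_c\times E_e$ is the average of $\sum_U\Phi(x,U)$ over all $x$ which preserve $V_e$ and have diagonal blocks $(y,z)$. We sort the subspaces $U$ according to their image $U_1$ in $V_c$ and their intersection $U_2$ with $V_e$, of dimensions $b_1$ and $b_2$. The right-hand side is also a sum over the pairs $(U_1,U_2)$, and we compare the two terms attached to one pair. Both transform by $\chi$ under $G_c\times G_e$. So we may assume that
$$
V_c=V_{a_1}\oplus V_{b_1},\quad V_e=V_{a_2}\oplus V_{b_2},\quad U_1=V_{b_1},\quad U_2=V_{b_2}.
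$$
There are $q^{b_1\cdot a_2}$ subspaces $U$ over $(U_1,U_2)$. They form one orbit under the unipotent radical of the stabilizer of $V_e$. This group is killed by $\chi$ and preserves the set over which we average. Hence all these subspaces give the same contribution as $U=U_1\oplus U_2$.

This subspace is $x$--stable if and only if $U_1$ is $y$--stable, $U_2$ is $z$--stable and the block $V_{b_1}\to V_{a_2}$ of $x$ vanishes. The last condition contributes the factor $q^{-r(b_1,a_2)}$ to the average. For $h$ we take the permutation exchanging $V_{b_1}$ and $V_{a_2}$, so that $\chi(h)=\varepsilon(a_2,b_1)$. The averages over the blocks $V_{a_1}\to V_{a_2}$ and $V_{b_1}\to V_{b_2}$ turn $f$ and $g$ into $\res_{a_1,a_2}f$ and $\res_{b_1,b_2}g$. The block $V_{a_1}\to V_{b_2}$ does not affect $\Phi$. This proves \eqref{E:Mackey}.

In a non-zero term of \eqref{E:Mackey}, all four vectors $a_1,a_2,b_1,b_2$ lie in $L$. When we pass from $(*,\res)$ to $(\circ,\Delta)$, the coefficient of this term becomes
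$$
\varepsilon(a_2,b_1)\,\eta(a_2,b_1)\,\eta(b_1,a_2)\;q^{\langle b_1,a_2\rangle}\,v^{\langle b_1,a_2\rangle-\langle a_2,b_1\rangle}=v^{-(a_2,b_1)},
$$
as required.
\end{proof}

Let $A_d(t)=\sum_ja_{d,j}t^j$ be the Kac polynomial, which counts the absolutely indecomposable representations of dimension $d$. By \cite{KacQuiver}, it does not depend on the orientation of $Q$, it is non-zero if and only if $d\in R^+$, and it is then monic of degree $p(d)$.

\begin{proposition}\label{P:Basis}
The orbit of a representation $X$ supports a non-zero element of $H^\chi$ if and only if the dimension vectors of all indecomposable summands of $X\otimes_k\bar k$ lie in $L$. Moreover,
\begin{equation}\label{E:char}
\sum_d\dim(H^\chi_d)\,z^d=\prod_{\beta\in R_\chi^+}\prod_{j\ge0}(1-q^jz^\beta)^{-a_{\beta,j}} .
\end{equation}
\end{proposition}

\begin{proof}
Such an element exists if and only if $\chi$ is trivial on $\Aut(X)$, and it is then unique up to a scalar. Write $X=\bigoplus X_s^{m_s}$ with pairwise non-isomorphic indecomposables $X_s$. Lift the residue field $k_s=\FF_{q^{e_s}}$ of $\End(X_s)$ to a subfield. Then $X_s\otimes\bar k$ is a sum of $e_s$ conjugate indecomposables, of dimension $\beta_s=\underline{\dim}(X_s)/e_s$.

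The group $\Aut(X)$ is the semi-direct product of $\prod\GL_{m_s}(k_s)$ and a unipotent group, and the latter is killed by $\chi$. For $g\in\GL_{m_s}(k_s)$ we have
$$
\chi(g)=\Bigl(\prod_i\chi_i^{(\beta_s)_i}\Bigr)\bigl(N_{k_s/k}\det g\bigr).
$$
Since the norm is surjective, the first claim follows.

The indecomposables over $k$ correspond to the Frobenius orbits of indecomposables over $\bar k$. Let $n_{\beta,e}$ be the number of orbits of length $e$ in dimension $\beta$. The left-hand side of \eqref{E:char} is $\prod_{\beta\in R^+_\chi}\prod_e(1-z^{e\beta})^{-n_{\beta,e}}$. Since $\sum_{e|m}e\,n_{\beta,e}=A_\beta(q^m)$, both sides have the logarithm $\sum_{\beta,m}A_\beta(q^m)z^{m\beta}/m$.
\end{proof}

\begin{example}\label{Ex:D4}
Let $q$ be odd and let $Q$ be the three subspace quiver. Put the quadratic character $\kappa$ at the centre and trivial characters elsewhere. With $\kappa(0)=0$, the function
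$$
f(x_1,x_2,x_3)=\kappa\bigl(\det(x_1,x_2)\det(x_2,x_3)\det(x_1,x_3)\bigr),\qquad x_1,x_2,x_3\in k^2,
$$
spans $H^\chi_{(2;1,1,1)}$. The indecomposable of this dimension has a non-split extension with the first simple source. Its middle term has two summands of dimension one at the centre, so every element of $H^\chi$ vanishes on it. In the product, this vanishing comes from the identity $\sum_{u\in k^*}\kappa(u)=0$.
\end{example}

\section{Borcherds algebras and the structure of the algebra $H^\chi$}

\noindent
In this section we identify $H^\chi$ with the positive part of a quantum Borcherds algebra.

\begin{definition}
A function $\varphi\in H_d^\chi$, $d\ne0$, is \emph{cuspidal} if $\res_{a,b}\varphi=0$ whenever $d=a+b$ with $a,b\neq0$. We denote the space of these functions by $\Cusp^\chi_d$.
\end{definition}

By \eqref{E:adj}, $\Cusp_d^\chi$ is the orthogonal complement of $\sum_{a,b\ne0}H_a^\chi\circ H_b^\chi$ in $H^\chi_d$. Hence the cuspidal functions generate $H^\chi$.

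A \emph{Borcherds datum} is a family $S=(d_s)$ of non-zero elements of $\NN^I$, each repeated finitely many times, such that $(d_s,d_s)\le2$ and $(d_s,d_t)\le0$ for $s\ne t$. An index $s$ is real if $(d_s,d_s)=2$ and imaginary otherwise. Let $\fn(S)$ be the real Lie algebra with generators $e_s$ of degree $d_s$ and relations
$$
(\ad e_s)^{1-(d_s,d_t)}e_t=0\quad(s\text{ real},\ t\ne s),\qquad [e_s,e_t]=0\quad\text{if }(d_s,d_t)=0 .
$$
Let $U_v^+(S)$ be the complex algebra with the same generators and the same commutation relations, in which the first family of relations is replaced by the quantum Serre relations.

In the next theorem, the first three statements are due to Borcherds \cite{Borcherds1,Borcherds2}, see also \cite[Section 11.13]{KacBook}. For the last one we refer to \cite{Kang} and, for real values of $v$, to \cite{SV}.

\begin{theorem}\label{T:Borcherds}
Let $S$ be a Borcherds datum and $\fn=\fn(S)$.
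\begin{enumerate}
\item The Lie algebra $\fn$ is the positive part of a $\ZZ^I$--graded Lie algebra $\fg=\fn^*\oplus\RR^I\oplus\fn$ with an anti-involution $*$ fixing $\RR^I$, and with a symmetric form $(\,|\,)$. The spaces $\fg_d$ are pairwise orthogonal, the form is positive definite on $\fg_d$ for $d\neq0$, and $\ad x^*$ is adjoint to $\ad x$. For $h\in\RR^I$ and $x,y\in\fg_d$, $d\ne0$, we have $[h,x]=(h,d)x$ and $[x,y^*]=(x|y)d$.
\item Conversely, suppose that a graded Lie algebra with finite dimensional components has these properties, and that its degrees satisfy $(d,d)\le2$. Let $\fn'$ be its positive part. Then any homogeneous orthonormal basis of the orthogonal complement of $[\fn',\fn']$ in $\fn'$ identifies $\fn'$ with $\fn(S')$ for a Borcherds datum $S'$.
\item We have
$$
\Bigl(\sum_d\dim U(\fn)_d\,z^d\Bigr)^{-1}=\sum_{w}\mathrm{sgn}(w)\,z^{\rho_w}\,w(T),\qquad T=\sum_J\prod_{s\in J}(-z^{d_s}).
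$$
Here $w$ runs through the Weyl group of the real indices, $\rho_w$ is the sum of the positive real roots made negative by $w^{-1}$, and $J$ runs through the finite sets of pairwise orthogonal imaginary indices. The same formula holds for the finer grading by the free monoid on the indices.
\item The free algebra on the $e_s$ has a unique coproduct making the $e_s$ primitive. It has a unique Hermitian form for which $1$ and the $e_s$ are orthonormal and the product is adjoint to the coproduct. The quotient by the radical of this form is $U_v^+(S)$, and $\dim U_v^+(S)_d=\dim U(\fn)_d$ for all $d$.
\end{enumerate}
\end{theorem}

The following set was introduced in \cite{CBS}, after its additive version in \cite{CB}.

\begin{definition}
Let $\Sigma_\chi$ be the set of $d\in R_\chi^+$ such that $p(d)>p(\beta_1)+\dots+p(\beta_r)$ for every decomposition $d=\beta_1+\dots+\beta_r$ with $r\ge2$ and all $\beta_s\in R_\chi^+$. For trivial $\chi$ we denote it by $\Sigma$.
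\end{definition}

We shall use the theorem of Davison, Hennecart and Schlegel Mejia \cite{DHS} on the BPS Lie algebra of a preprojective algebra, in the following form.

\begin{theorem}\label{T:DHS}
There are a Borcherds datum $S_Q=(d_s)$ and weights $j_s\in\NN$ with the following properties. If $e_s$ is given the weight $j_s$, then the part of weight $j$ of $\fn(S_Q)_d$ has dimension $a_{d,j}$. Each $d_s$ lies in $\Sigma$ or is a multiple of an isotropic element of $\Sigma$.
\end{theorem}

From now on, $\fn$ and $\fg$ are the Lie algebras of the datum $S_Q$. Every $\alpha_i$ occurs among the $d_s$. The real indices are the vertices without loops, and they have weight zero. They act locally nilpotently on $\fg$. Hence every $w\in W$ lifts in the usual way to an automorphism of $\fg$ which preserves weights and maps $\fg_d$ to $\fg_{wd}$. The parts of different weights are orthogonal.

\begin{definition}
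Put $\fn^\chi=\bigoplus_{d\in R_\chi^+}\fg_d$. Let $c_{d,j}$ be the dimension of the part of degree $d$ and weight $j$ of $\fn^\chi/[\fn^\chi,\fn^\chi]$, and let
$$
C_d^\chi(t)=\sum_jc_{d,j}t^j\in\NN[t].
$$
For non-isotropic $d$ we put $m_d=C_d^\chi(q)$. On each isotropic ray we define the numbers $m_d$ by the identity
\begin{equation}\label{E:ray}
\prod_{d}(1-z^d)^{m_d}=\prod_{d}\prod_j(1-q^jz^d)^{c_{d,j}},
\end{equation}
where $d$ runs through the non-zero integral points of the ray.
\end{definition}

The $m_d$ are non-negative integers. Indeed, for $j\ge1$ we have $1-q^jz=\prod_e(1-z^e)^{N_e(q^j)}$, where $N_e(q^j)$ is the number of monic irreducible polynomials of degree $e$ over $\FF_{q^j}$.

\begin{theorem}\label{T:Structure}
The family $S^\chi_q$, in which each $d$ is repeated $m_d$ times, is a Borcherds datum. We have $\dim\Cusp_d^\chi=m_d$ for all $d$. Any choice of orthonormal bases of the spaces $\Cusp_d^\chi$ gives an isomorphism of twisted bialgebras
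$$
U_v^+(S^\chi_q)\longrightarrow H^\chi .
$$
\end{theorem}

\begin{proof}
The subalgebra $\bigoplus_{d\in L}\fg_d$ inherits the properties listed in Theorem \ref{T:Borcherds}(1). By part (2) of that theorem, $\fn^\chi=\fn(S^\chi)$ for a Borcherds datum $S^\chi$ with $c_{d,j}$ generators of degree $d$ and weight $j$. A real root has Kac polynomial $1$. So the real indices of $S^\chi$ have weight zero, and they coincide with the real indices of $S^\chi_q$. Every imaginary member of $S_q^\chi$ is a positive multiple of an imaginary member of $S^\chi$. Hence $S_q^\chi$ is a Borcherds datum.

We now compare the series $T$ of Theorem \ref{T:Borcherds}(3) for these two data, recording the weights of $S^\chi$ by powers of $t$. By a \emph{block} we mean either a vector $d$ with $(d,d)<0$ or an isotropic ray. A set of pairwise orthogonal imaginary indices contains at most one index from a block of the first kind, and any number of indices from a block of the second kind. The orthogonality of indices from different blocks depends only on the blocks. Thus $T$ is the sum of the products $\prod_BT_B$ over all finite sets of pairwise orthogonal blocks. For $S^\chi$ the factors are
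$$
T_B=-C_d^\chi(t)z^d,\qquad\text{respectively}\qquad T_B=\prod_{d\in B}\prod_j(1-t^jz^d)^{c_{d,j}}-1 .
$$
By the definition of $m_d$, the substitution $t=q$ turns them into the factors for $S_q^\chi$. The Weyl group is the same for both data, and it does not change the powers of $t$. Therefore the character of $U(\fn(S^\chi_q))$ is obtained from that of $U(\fn^\chi)$ by putting $t=q$. By the Poincar\'e--Birkhoff--Witt theorem, the result is the right-hand side of \eqref{E:char}. We conclude that
\begin{equation}\label{E:dim}
\dim U_v^+(S_q^\chi)_d=\dim H_d^\chi\qquad\text{for all }d .
\end{equation}

Choose orthonormal bases of the spaces $\Cusp_d^\chi$. Their elements are primitive. By Theorem \ref{T:Green}, the Hermitian products of monomials in them are given by the form of Theorem \ref{T:Borcherds}(4). The form on $H^\chi$ is positive definite. Hence any set of these basis elements whose degrees form a Borcherds datum $S'$ generates a copy of $U_v^+(S')$.

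Suppose by induction that $\dim\Cusp_a^\chi=m_a$ for all $a$ of smaller height than $d$. Let $S'$ be the part of $S^\chi_q$ formed by these $a$. Then
$$
\dim H_d^\chi=\dim U_v^+(S')_d+\dim\Cusp_d^\chi .
$$
On the other hand, the presentation of $U_v^+(S^\chi_q)$ shows that $\dim U_v^+(S_q^\chi)_d=\dim U_v^+(S')_d+m_d$. By \eqref{E:dim} we get $\dim\Cusp_d^\chi=m_d$. The last statement follows, since the cuspidal functions generate $H^\chi$.
\end{proof}

\begin{remark}
Theorem \ref{T:Borcherds}(3) computes the polynomials $C^\chi_d$ recursively from the Kac polynomials $A_\beta$ with $\beta\in R_\chi^+$ and $\beta\le d$. In particular, they depend on $\chi$ only through the set $R_\chi^+$, and $H^\chi$ does not depend on the orientation of $Q$. For trivial $\chi$ they are the absolutely cuspidal polynomials of \cite{BozecSchiffmann}. If $d$ is a minimal non-zero element of $L\cap\NN^I$, then $C_d^\chi=A_d$.
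\end{remark}

\section{Dimension vectors of cuspidal functions}

\noindent
Our next aim is to find all $d$ such that $C_d^\chi\neq0$. The difficulty is to show that for $d\notin\Sigma_\chi$ the \emph{whole} space $\fg_d$ is spanned by brackets of elements whose degrees lie in $L$. We begin with some facts on roots.

\begin{lemma}\label{L:Roots}
The following statements hold.
\begin{enumerate}
\item Positive imaginary roots $\beta,\gamma$ satisfy $(\beta,\gamma)\le0$.
\item If $\beta,\gamma\in R^+$ and $(\beta,\gamma)<0$, then $\beta+\gamma\in R^+$.
\item Let $\gamma\in F$, and let $J$ be a connected set of vertices such that $(\gamma,\alpha_j)=0$ for all $j\in J$. Then one of the following holds:
\begin{itemize}
\item $J$ is disjoint from $\supp\gamma$ and not adjacent to it;
\item $J\subset\supp\gamma$ is Dynkin and $\gamma|_J\ge\theta$, where $\theta$ is the highest root of $J$;
\item $J=\supp\gamma$ is extended Dynkin and $\gamma$ is a multiple of $\delta$.
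\end{itemize}
\item If a root is a sum of at least two pairwise orthogonal positive imaginary roots, then these roots are isotropic and proportional.
\item Let $J$ be Dynkin with $\theta_{j_0}=1$, respectively extended Dynkin with $\delta_{j_0}=1$. Let $\nu\in\NN^J$ satisfy $(\nu,\alpha_{j_0})\le1$ and $(\nu,\alpha_j)\le0$ for all other $j\in J$. Then $\nu=0$, respectively $\nu\in\NN\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Move $\gamma$ into $F$ by an element of $W$. The root $\beta$ remains positive.

(2) If $\beta=\gamma$, we use that multiples of imaginary roots are roots. Otherwise, unit vectors $x\in\fg_\beta$ and $y\in\fg_\gamma$ satisfy $\|[x,y]\|^2=\|[x^*,y]\|^2-(\beta,\gamma)>0$.

(3) A vertex of $J$ outside $\supp\gamma$ is not adjacent to $\supp\gamma$. So either the first case holds or $J\subset\supp\gamma$. In the latter case
$$
(\gamma|_J,\alpha_j)=-(\gamma-\gamma|_J,\alpha_j)\ge0\qquad\text{for all }j\in J .
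$$
By Vinberg's criterion \cite[Chapter 4]{KacBook}, either $J$ is Dynkin, or $J$ is extended Dynkin and all these numbers vanish. In the Dynkin case, $\gamma|_J$ is a non-zero dominant element of the root lattice, hence $\gamma|_J\ge\theta$. In the other case $J=\supp\gamma$, because $\supp\gamma$ is connected.

(4) Move one summand $\gamma$ into $F$ and apply (3) to the supports of the others. They are not Dynkin. The first case does not occur either, since the support of the sum is connected.

(5) The Dynkin case follows from the other one by adding the extending vertex. For extended Dynkin $J$ we have $\sum_j\delta_j(\nu,\alpha_j)=0$. If $(\nu,\alpha_{j_0})\le0$, all terms vanish and $\nu\in\NN\delta$. Otherwise there is exactly one further non-zero term, with $(\nu,\alpha_j)=-1$ and $\delta_j=1$. Then $\nu_{j_0}\delta-\nu$ lies in the root lattice of $J\setminus\{j_0\}$ and equals the minuscule fundamental weight at $j$. This is impossible.
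\end{proof}

By a \emph{bridge} we mean two disjoint subsets $I',I''\subset I$ joined by exactly one arrow. We denote its ends by $i'\in I'$ and $i''\in I''$. The two configurations in the next lemma also appear in \cite[Theorem 8.1]{CB}.

\begin{lemma}\label{L:Normal}
Let $\beta,\gamma$ be positive imaginary roots with $(\beta,\gamma)=-1$. After applying an element of $W$ and possibly exchanging $\beta$ and $\gamma$, there is a bridge with $I''=\supp\gamma$ and $\gamma_{i''}=1$, and a vector $\beta'\in\NN^{I'}$ with $\beta'_{i'}=1$, such that one of the following holds:
\begin{enumerate}
\item[(a)] $\beta=\beta'$;
\item[(b)] $I''$ is extended Dynkin, $\gamma=\delta$ and $\beta=\beta'+(m-1)\delta$ with $m\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move $\gamma$ into $F$. Then lower the height of $\beta$ by simple reflections fixing $\gamma$, until $(\beta,\alpha_j)\le0$ whenever $(\gamma,\alpha_j)=0$. All terms of the sum $\sum_j\beta_j(\gamma,\alpha_j)=-1$ are non-positive. So there is a vertex $i'$ with $\beta_{i'}=1$ and $(\gamma,\alpha_{i'})=-1$, and $\gamma$ is orthogonal to all vertices of $J=\supp\beta\setminus\{i'\}$. Every connected component of $J$ is adjacent to $i'$, and Lemma \ref{L:Roots}(3) applies to it.

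Suppose first that $i'\notin\supp\gamma$. Then exactly one arrow joins $i'$ to $I''=\supp\gamma$, and its other end $i''$ satisfies $\gamma_{i''}=1$. A component of $J$ meeting $I''$ lies in $I''$ and contains $i''$. The other components are not adjacent to $I''$. Hence $I'=\supp\beta\setminus I''$ and $I''$ form a bridge. If no component of $J$ meets $I''$, we are in case (a). Otherwise let $J_0$ be this component and put $\nu=\beta|_{J_0}\neq0$. Since $\gamma_{i''}=1$, Lemma \ref{L:Roots}(3) shows that Lemma \ref{L:Roots}(5) applies to $\nu$ with $j_0=i''$. So $J_0$ is not Dynkin, and we are in case (b).

Suppose now that $i'\in\supp\gamma$. Then all components of $J$ are proper subsets of $\supp\gamma$, hence Dynkin. If we had $(\beta,\alpha_{i'})>0$, then $s_{i'}\beta$ would be an imaginary root supported on $J$. Therefore $\beta\in F$, and we may repeat the argument with $\beta$ and $\gamma$ exchanged. Either we arrive at the situation of the previous paragraph, or $\supp\beta=\supp\gamma$.

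In the latter case $(\gamma,\gamma)=-\gamma_{i'}<0$, and likewise $(\beta,\beta)<0$. Both numbers are even and $(\beta,\gamma)=-1$. So $\beta$ and $\gamma$ span a negative definite plane in $\RR^{\supp\beta}$. This is impossible, since the hyperplane $\RR^J$ is positive definite.
\end{proof}

\begin{lemma}\label{L:Bridge}
In the situation of Lemma \ref{L:Normal}, the vector $\beta'$ is a root. We have
$$
\fg_{\beta+\gamma}=[\fg_\gamma,\fg_\beta]\ \text{ in case (a)},\qquad
\fg_{\beta'+m\delta}=\sum_{l=1}^m[\fg_{l\delta},\fg_{\beta'+(m-l)\delta}]\ \text{ in case (b)}.
$$
\end{lemma}

\begin{proof}
Let $X$ be an indecomposable representation over $\bar k$, supported on $I'\cup I''$ and of dimension one at $i'$. A summand of $X|_{I'}$ vanishing at $i'$ is a summand of $X$. Hence $X|_{I'}$ is indecomposable. In particular, $\beta'$ is a root.

We claim that the degree $\sigma\le\beta+\gamma$ of a generator $e_s$ of $\fn$ is supported on $I'$ or on $I''$. Suppose that both restrictions $\sigma'$ and $\sigma''$ are non-zero. Since $\supp\sigma$ is connected, we have $\sigma_{i'}=1$. So $\sigma'$ is a root. Moreover $\sigma$ is indivisible, and therefore $\sigma\in\Sigma$ by Theorem \ref{T:DHS}.

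In case (a) we also have $\sigma_{i''}=1$. So $\sigma''$ is a root, and $p(\sigma)=p(\sigma')+p(\sigma'')$ by \eqref{E:p}. In case (b) we use that $(\sigma,\alpha_j)\le0$ for all $j\in I''$, because $S_Q$ is a Borcherds datum. Lemma \ref{L:Roots}(5) gives $\sigma''=l\delta$, and then $p(\sigma)=p(\sigma')+l\,p(\delta)$. Both equalities contradict $\sigma\in\Sigma$, which proves the claim.

A Lie monomial of degree $\beta+\gamma$ contains exactly one generator $e'$ whose degree involves $i'$. So it is a linear combination of elements obtained by applying the other generators successively to $e'$. Those supported on $I'\setminus\{i'\}$ commute with those supported on $I''$. Let $\fn''$ be the subalgebra generated by the latter. Then
$$
\fg_{\beta'+\nu}=\ad\bigl(U(\fn'')_\nu\bigr)\,\fg_{\beta'},
$$
where $\nu=\gamma$ in case (a) and $\nu=m\delta$ in case (b).

In case (a), a word of degree $\gamma$ has the form $u_1e''u_2$, where only $e''$ involves $i''$. The letters of $u_1$ and $u_2$ commute with $\fg_{\beta}$. So this word acts on $\fg_\beta$ by zero if $u_2$ is non-empty, and otherwise by the bracket with $\ad(u_1)e''\in\fg_\gamma$.

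In case (b), let $\widehat\fg$ be the affine Kac--Moody algebra of $I''$, taken to be zero if $I''$ is a loop. The remaining generators of $\fn''$ have degrees in $\NN\delta$, so they are central in $\fn''$. If $\widehat\fg\neq0$, a non-zero $x\in\fg_{\beta'}$ generates an integrable $\widehat\fg$--module of lowest weight $-\Lambda_{i''}$, the dual of the basic representation. By the Frenkel--Kac theorem \cite[Sections 12.13 and 14.8]{KacBook}, its components of degrees $\beta'+l\delta$ are generated from $x$ by the positive imaginary root spaces of $\widehat\fg$. This gives the second formula.
\end{proof}

\begin{lemma}\label{L:Isotropic}
Let $d\in R_\chi^+$ be isotropic, and suppose that $(d,\beta)\le0$ for all $\beta\in R^+_\chi$. Then $C_d^\chi$ is monic of degree one.
\end{lemma}

\begin{proof}
Since $A_d$ is monic of degree one, it suffices to show that $[\fg_\beta,\fg_\gamma]$ has weight zero whenever $d=\beta+\gamma$ with $\beta,\gamma\in R_\chi^+$. By assumption, $\beta$ and $\gamma$ are orthogonal to $d$.

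Choose $w\in W$ with $wd\in F$. Then $J=\supp(wd)$ is extended Dynkin. The roots $w\beta$ and $w\gamma$ may be negative. Each of them is supported either in $J$ or on vertices neither in $J$ nor adjacent to it. Since their sum is $wd$, both are supported in $J$.

The root spaces supported in $J$ are spanned by the root spaces of the affine algebra of $J$, together with generators of degrees in $\NN\delta$ and their adjoints. The former have weight zero. The latter have no non-zero brackets of non-zero degree with these root spaces. So $[\fg_{w\beta},\fg_{w\gamma}]$ has weight zero.
\end{proof}

Now we can prove our main result.

\begin{theorem}\label{T:Main}
Let $Q$, $q$ and $\chi$ be arbitrary. Then $\Cusp_d^\chi\ne0$ if and only if $d\in\Sigma_\chi$ or $d$ is a positive multiple of an isotropic element of $\Sigma_\chi$. More precisely, the following statements hold.
\begin{enumerate}
\item If $d\in\Sigma_\chi$ is real, then $\Cusp_d^\chi=H_d^\chi$ is one-dimensional. It is supported on the orbit of the indecomposable representation of dimension $d$.
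\item If $d\in\Sigma_\chi$ and $(d,d)<0$, then $\dim\Cusp_d^\chi=C_d^\chi(q)$, where $C_d^\chi\in\NN[t]$ is monic of degree $p(d)$.
\item If $d=ld_0$ with $d_0\in\Sigma_\chi$ isotropic, then $C_d^\chi(t)=t+c_{d,0}$ and
$$
\dim\Cusp_d^\chi=c_{d,0}+\sum_{e|l}N_e(q).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
We shall use the following observation. If $d$ is imaginary and $C_d^\chi\ne0$, then
\begin{equation}\label{E:dom}
(d,\beta)\le0\qquad\text{for all }\beta\in R^+_\chi .
\end{equation}
Indeed, $d$ is an imaginary member of the Borcherds datum $S^\chi$, and $\beta$ is a sum of members of $S^\chi$.

Let $d\in\Sigma_\chi$. If $d=\beta+\gamma$ with $\beta,\gamma\in R_\chi^+$, then the weights of $[\fg_\beta,\fg_\gamma]$ are at most $p(\beta)+p(\gamma)<p(d)$. Hence $C_d^\chi$ has the same leading term $t^{p(d)}$ as $A_d$. If $d$ is isotropic, then \eqref{E:dom} and Lemma \ref{L:Isotropic} show that $C^\chi_{ld}$ is monic of degree one for all $l\ge1$.

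Conversely, suppose that $C_d^\chi\ne0$ and $d\notin\Sigma_\chi$. Choose a decomposition $d=\beta_1+\dots+\beta_r$ in $R_\chi^+$ with $\sum p(\beta_s)\ge p(d)$ and with $r\ge2$ minimal. Each $\beta_s$ is a sum of members of $S^\chi$ different from $d$, so $(d,\beta_s)\le0$. Thus $d$ is imaginary and \eqref{E:dom} holds.

If $r\ge3$, then $(\beta_s,\beta_t)\ge0$ for $s\neq t$. Otherwise we could merge $\beta_s$ and $\beta_t$, by Lemma \ref{L:Roots}(2) and \eqref{E:p}. If $r=2$, then $(\beta_1,\beta_2)\ge-1$ by \eqref{E:p}. In both cases $(\beta_s,\beta_s)\le(d,\beta_s)+1\le1$, so all $\beta_s$ are imaginary. By Lemma \ref{L:Roots}(1), either they are pairwise orthogonal, or $d=\beta+\gamma$ with imaginary $\beta,\gamma\in R_\chi^+$ such that $(\beta,\gamma)=-1$.

We show that the second possibility forces $\fg_d\subset[\fn^\chi,\fn^\chi]$, contrary to the assumption $C_d^\chi\neq0$. Apply Lemmas \ref{L:Normal} and \ref{L:Bridge} and transport the result back by $W$. In case (a) we get $\fg_d=[\fg_\gamma,\fg_\beta]$, as required. In case (b) we get
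\begin{equation}\label{E:b}
\fg_d=\sum_{l=1}^m[\fg_{l\gamma},\fg_{d-l\gamma}],
\end{equation}
where $m\ge2$ and $\mu=d-m\gamma\in L$ is a root with $(\mu,\gamma)=-1$. For $l<m$, the vector $d-l\gamma$ is conjugate to the positive vector $\beta'+(m-l)\delta$, on which $p$ is at least $1$. So if it is a root, it is a positive imaginary one. Hence we are done if $\mu$ is positive.

If $\mu$ is negative, then it is real, being conjugate to the positive root $\beta'$. Applying \eqref{E:dom} to $-\mu$, we get $0\le(d,\mu)=2-m$. So $m=2$, and the reflection in $\mu$ fixes $d$ and exchanges $\gamma$ with $\gamma+\mu=\beta$. It transforms \eqref{E:b} into
$$
\fg_d=[\fg_\beta,\fg_\gamma]+[\fg_{2\beta},\fg_{-\mu}],
$$
and all four degrees on the right lie in $R_\chi^+$.

Therefore the $\beta_s$ are pairwise orthogonal. By Lemma \ref{L:Roots}(4), $d$ is isotropic and is a proper multiple of the smallest element $d_0$ of $R^+_\chi$ on its ray. By \eqref{E:dom} and Lemma \ref{L:Isotropic} we have $C_{d_0}^\chi\ne0$. The argument just given, applied to $d_0$, shows that $d_0\in\Sigma_\chi$.

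We have found all $d$ with $C_d^\chi\neq0$. The dimension formulae now follow from Theorem \ref{T:Structure} and \eqref{E:ray}. Finally, a real element of $\Sigma_\chi$ is not a sum of several elements of $R_\chi^+$. So the rest of (1) follows from Proposition \ref{P:Basis}.
\end{proof}

\section{Dynkin, Kronecker and star-shaped quivers}

\noindent
The \emph{composition subalgebra} of $H^\chi$ is the subalgebra generated by the spaces $H_\beta^\chi$ for real $\beta\in\Sigma_\chi$. Theorems \ref{T:Structure} and \ref{T:Main} give the following version of the Ringel--Green theorem. We fix a generator $\zeta$ of $k^*$.

\begin{corollary}
The composition subalgebra of $H^\chi$ is the positive part of the quantum Kac--Moody algebra with Cartan matrix $\bigl((\beta,\gamma)\bigr)$, where $\beta,\gamma$ run through the real elements of $\Sigma_\chi$.

If $Q$ is Dynkin, it is all of $H^\chi$. Its root system is then that of the centralizer of the element $s$ of the adjoint torus defined by $\alpha_i(s)=\chi_i(\zeta)$.
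\end{corollary}

\begin{proof}
The first statement is part of Theorem \ref{T:Structure}. In the Dynkin case all roots are real and $R_\chi^+=\{\beta\in R^+\mid\beta(s)=1\}$. The set $\Sigma_\chi$ consists of the indecomposable elements of $R_\chi^+$, which are its simple roots.
\end{proof}

Every element $s$ of order dividing $q-1$ occurs in this way. For type $E_8$, a single character of order $2$, $3$ or $5$ at a suitable vertex gives the types $D_8$, $A_8$ and $A_4\times A_4$. In Example \ref{Ex:D4}, the algebra $H^\chi$ is a polynomial ring in four variables.

\begin{example}
Let $Q$ be the Kronecker quiver. As in \cite{BS}, let $P_m$ and $I_m$ be the indecomposables of dimensions $(m,m+1)$ and $(m+1,m)$. Let $n$ be the order of $\chi_1\chi_2$.

Suppose that $(\chi_1\chi_2)^m\chi_2=1$ for some $0\le m<n$. Then $\Sigma_\chi$ consists of $n\delta$ and the dimension vectors of $P_m$ and $I_{n-1-m}$. The functions supported on these two modules are Drinfeld--Jimbo generators of a copy of $U_v^+(\widehat{\mathfrak{sl}}_2)$ with null root $n\delta$, and $C^\chi_{ln\delta}(t)=t$.

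If there is no such $m$, then $H^\chi$ is commutative and $C^\chi_{ln\delta}(t)=t+1$.
\end{example}

\begin{example}
Let $q$ be odd and let $Q$ be the five subspace quiver, with the quadratic character at the centre and trivial characters elsewhere. Let $d=(2;1,1,1,1,1)$. Counting configurations of five points of $\PP^1$, at least three of them distinct, gives $A_d(t)=t^2+5t+11$. The generators of $\fn^\chi$ below $d$ are the five sources, ten real roots of type $(2;1,1,1,0,0)$, and five elements of weight one and type $(2;1,1,1,1,0)$. Their brackets contribute $5t+10$. Hence $\dim\Cusp_d^\chi=q^2+1$.
\end{example}

We conclude with an application to the groups $\GL_n(k)$. For $1\le a\le r$, fix pairwise distinct characters $\psi_{a,1},\dots,\psi_{a,w_a}$ of $k^*$. Let $Q$ be the star-shaped quiver with centre $0$, further vertices $[a,j]$ for $1\le j<w_a$, and all arrows pointing towards the centre. Put
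$$
\chi_0=\prod_a\psi_{a,1},\qquad\chi_{[a,j]}=\psi_{a,j+1}\psi_{a,j}^{-1}.
$$
We call $d\in\NN^I$ \emph{decreasing} if all the numbers $n_{a,j}=d_{[a,j-1]}-d_{[a,j]}$ are non-negative, where $d_{[a,0]}=d_0=n$ and $d_{[a,w_a]}=0$. Such a vector determines two kinds of objects for each $a$:
\begin{itemize}
\item the irreducible representation $\rho_a$ of $\GL_n(k)$, parabolically induced from the character $\prod_j\psi_{a,j}\circ\det$ of $\prod_j\GL_{n_{a,j}}(k)$;
\item the semisimple conjugacy class $\mathcal C_a\subset\GL_n(\CC)$ with eigenvalues $\psi_{a,j}(\zeta)$ of multiplicities $n_{a,j}$.
\end{itemize}

We say that $d$ is \emph{solvable} if there is an irreducible tuple of matrices $M_a\in\mathcal C_a$ with $M_1\cdots M_r=1$. This means that there is an irreducible local system with these local monodromies on the sphere with $r$ punctures. The solution of the Deligne--Simpson problem states that $d$ is solvable if and only if $d\in\Sigma_\chi$. Sufficiency is due to Crawley-Boevey and Shaw \cite{CBS}. Necessity is due to Crawley-Boevey and Hubery \cite{CBH} and to Shu \cite{Shu}, see also \cite{Hennecart}.

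\begin{corollary}\label{C:DS}
We have $H_d^\chi\cong(\rho_1\otimes\dots\otimes\rho_r)^{\GL_n(k)}$ if $d$ is decreasing, and $H_d^\chi=0$ otherwise. Hence these spaces of invariant tensors form the algebra $U_v^+(S_q^\chi)$. A non-zero cuspidal invariant tensor of type $d$ exists if and only if $d$ is solvable or is a multiple of a solvable isotropic vector.
\end{corollary}

\begin{proof}
A root supported on one leg corresponds to a character $\psi_{a,l}\psi_{a,j}^{-1}$ with $l\ne j$, so it does not lie in $L$. A representation with a non-injective map has a summand supported on one leg. By Proposition \ref{P:Basis}, the elements of $H_d^\chi$ are supported on the representations whose maps are all injective. In particular, $H^\chi_d=0$ unless $d$ is decreasing.

The chains of injective maps along the leg $a$ form a principal bundle over a flag variety of $k^n$. Consider the functions on this bundle which are equivariant for the characters $\chi_{[a,j]}$. They form the representation of $\GL_n(k)$ induced from the character $\prod_j\chi_{[a,j]}\bigl(\det(\,\cdot\,|_{U_j})\bigr)$ of the stabilizer of a flag $(U_j)$. Its twist by $\psi_{a,1}\circ\det$ is $\rho_a$. So the $\chi_0$--equivariant functions on the product of these bundles are the invariants in $\rho_1\otimes\dots\otimes\rho_r$. It remains to apply Theorems \ref{T:Structure} and \ref{T:Main}.
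\end{proof}

\begin{thebibliography}{99}

\bibitem{Borcherds1} R.~Borcherds, \emph{Generalized Kac--Moody algebras}, J. Algebra \textbf{115} (1988).

\bibitem{Borcherds2} R.~Borcherds, \emph{Central extensions of generalized Kac--Moody algebras}, J. Algebra \textbf{140} (1991).

\bibitem{BozecSchiffmann} T.~Bozec, O.~Schiffmann, \emph{Counting absolutely cuspidals for quivers}, Math. Z. \textbf{292} (2019).

\bibitem{BS} I.~Burban, O.~Schiffmann, \emph{Two descriptions of the quantum affine algebra $U_v(\widehat{\mathfrak{sl}}_2)$ via Hall algebra approach}, Glasg. Math. J. \textbf{54} (2012).

\bibitem{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001).

\bibitem{CBH} W.~Crawley-Boevey, A.~Hubery, \emph{The Deligne--Simpson problem}, preprint (2025).

\bibitem{CBS} W.~Crawley-Boevey, P.~Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. \textbf{201} (2006).

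\bibitem{CBV} W.~Crawley-Boevey, M.~Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. \textbf{155} (2004).

\bibitem{DHS} B.~Davison, L.~Hennecart, S.~Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, arXiv:2303.12592.

\bibitem{Green} J.~A.~Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995).

\bibitem{HLR} T.~Hausel, E.~Letellier, F.~Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. \textbf{177} (2013).

\bibitem{Hennecart} L.~Hennecart, \emph{The Deligne--Simpson problem via 2-Calabi--Yau categories}, arXiv:2604.06991.

\bibitem{KacQuiver} V.~Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. \textbf{996}, Springer, 1983.

\bibitem{KacBook} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

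\bibitem{Kang} S.-J.~Kang, \emph{Quantum deformations of generalized Kac--Moody algebras and their modules}, J. Algebra \textbf{175} (1995).

\bibitem{Kapranov} M.~Kapranov, \emph{Eisenstein series and quantum affine algebras}, J. Math. Sci. \textbf{84} (1997).

\bibitem{Lusztig} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{LY} G.~Lusztig, Z.~Yun, \emph{Endoscopy for Hecke categories, character sheaves and representations}, Forum Math. Pi \textbf{8} (2020).

\bibitem{Ringel} C.~M.~Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. \textbf{101} (1990).

\bibitem{Scognamiglio} T.~Scognamiglio, \emph{A generalization of Kac polynomials and tensor product of representations of $\GL_n(\FF_q)$}, preprint (2023).

\bibitem{SV} B.~Sevenhant, M.~Van den Bergh, \emph{A relation between a conjecture of Kac and the structure of the Hall algebra}, J. Pure Appl. Algebra \textbf{160} (2001).

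\bibitem{Shu} C.~Shu, \emph{The tame Deligne--Simpson problem}, preprint (2025).

\end{thebibliography}

\end{document}
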